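\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,tikz}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\Htilde}{\widetilde{H}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}

\title{Symmetric dimer models and periodic arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Ishii, Nolla de Celis and Ueda
that a lattice polygon invariant under a finite group
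comes from a consistent dimer model with the same symmetry.
The dimer model is read off from a periodic arrangement of surfaces in 3-space,
in the same way for all groups and all polygons.
\end{abstract}

\section{Introduction}

A \emph{dimer model} is a division of a real 2-torus into polygons,
with nodes colored so that each edge has one black end and one white end.
The notion comes from statistical mechanics (see e.g.\ \cite{Ken04}),
and was linked to toric Calabi--Yau 3-folds by string theorists \cite{HK05,HV07}.
The perfect matchings of a dimer model span a convex lattice polygon,
called its \emph{characteristic polygon}.
If the dimer model is \emph{consistent},
then it provides a non-commutative crepant resolution
of the affine toric 3-fold defined by this polygon \cite{Bro12,IU15}.

Every lattice polygon comes from a consistent dimer model.
This can be shown by cutting corners off a larger polygon \cite{Gul08,IU15},
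or by means of Thurston's triple crossing diagrams \cite[Theorem 2.5]{GK13}.
Ishii, Nolla de Celis and Ueda proved an equivariant version:

\begin{theorem}[{\cite[Theorem 1.1]{INU}}] \label{th:main}
Let $\Delta$ be a lattice polygon invariant under a finite subgroup $H$ of $\GL(2,\bZ)$.
Then $\Delta$ is the characteristic polygon of a consistent dimer model $G$
which is symmetric under $H$.
One can choose $G$ so that it has no divalent node and has a face fixed by $H$.
\end{theorem}

The fixed face is needed in \cite[Theorem 1.2]{INU},
where $G$ is used to obtain a non-commutative crepant resolution
of a quotient of the toric 3-fold by $H$.

To our knowledge, the only proof of Theorem \ref{th:main} in the literature is the original one.
It goes through the twelve conjugacy classes of non-trivial finite subgroups of $\GL(2,\bZ)$.
For each class, it starts from a suitable large symmetric dimer model,
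and removes orbits of corners from its polygon.
The removal rests on the operations of \cite{Gul08} and \cite{IU15},
the latter of which depends on the special McKay correspondence,
and on stability of quiver representations.

In this paper, we construct $G$ directly.
Fix an $H$-invariant metric, and consider the planes
\begin{equation} \label{eq:planes}
 |e| \, t = \pair{e}{x} + k
\end{equation}
in $\bR^2 \times \bR$,
where $e$ runs over the side vectors of $\Delta$ and $k$ runs over $\frac12 + \bZ$.
They cut each vertical line into intervals, which we number consecutively.
Since the side vectors sum to zero, the numbering can be chosen periodic in $x$.
After a small perturbation of the planes,
the points $x$ over which the zeroth interval collapses form a trivalent graph
with two kinds of vertices.
Contracting the edges between vertices of the same kind gives $G$.
Each plane gives one zigzag path, and consistency comes down to Rolle's theorem.
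We use neither the classification of the groups nor any existence theorem for dimer models.
The only result on dimer models that we quote is the standard Theorem \ref{th:zigzag},
which recovers the characteristic polygon from zigzag paths.

The construction is a periodic analog of a known one on a disk.
For finitely many affine functions on $\bR^2$ with gradients in convex position,
the locus where the $j$-th and the $(j+1)$-st values agree
is generically a reduced plabic graph.
These are the soliton graphs of Kodama and Williams \cite{KW14} in the totally positive case,
and the regular plabic graphs of Galashin, Postnikov and Williams \cite[Section 8]{GPW22}.
They are dual to horizontal sections of zonotopal tilings \cite{Gal18}.
Our numbering is a variant of de Bruijn's index of a multigrid \cite{dB81}.
The idea of starting from one curve on the torus for each primitive side segment
is due to Hanany and Vegh \cite{HV07};
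straight lines on the torus do not suffice in general \cite{For19}.
What we add is the arrangement \eqref{eq:planes},
the proof that it yields a consistent dimer model,
and the equivariant general position argument.

Section \ref{sc:preliminaries} collects the definitions.
In Section \ref{sc:arrangements},
we introduce the arrangement and put it in general position without breaking its symmetry.
Theorem \ref{th:main} is proved in Section \ref{sc:construction}.

\section{Preliminaries} \label{sc:preliminaries}

We use the conventions of \cite{INU}.
Let $N \cong \bZ^2$ and $M$ be dual lattices,
and let $T \coloneqq M_\bR / M$ be equipped with an orientation.
A \emph{lattice polygon} is the convex hull in $N_\bR$
of a finite subset of $N$ not contained in a line.
The lattice points on its boundary divide the boundary into \emph{primitive side segments}.

A \emph{dimer model} is a finite bipartite graph embedded in $T$, with black and white nodes,
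which has no univalent node and all of whose faces are simply connected.
A finite subgroup $H \subset \GL(N)$ acts on $M$ by the dual action, and hence on $T$.
A dimer model is \emph{symmetric} under $H$
if each $h \in H$ permutes its nodes and its edges,
keeping the colors when $\det h = 1$ and reversing them when $\det h = -1$.

A \emph{perfect matching} is a set of edges covering each node exactly once.
We regard it as a 1-chain, with all edges oriented from one color to the other.
The \emph{height change} $\height(D, D_0) \in H^1(T, \bZ) \cong N$
of two perfect matchings is the Poincar\'e dual of the cycle $D - D_0$.
The \emph{characteristic polygon} is the convex hull of the points $\height(D, D_0)$,
where $D_0$ is a fixed \emph{reference matching}.
A change of $D_0$ translates the polygon,
and we consider it up to translation until Remark \ref{rm:reference}.

A \emph{zigzag path} is a bi-infinite path
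turning maximally left at black nodes and maximally right at white nodes.
On $T$ it is periodic, and its class in $H_1(T, \bZ) \cong M$ is its \emph{slope}.
A dimer model without divalent nodes is \emph{consistent} \cite{IU11} if
\begin{itemize}
\item every zigzag path has non-zero slope,
\item no zigzag path on the universal cover passes through an edge twice, and
\item whenever two distinct zigzag paths on the universal cover share two edges,
they visit these two edges in opposite orders.
\end{itemize}

\begin{theorem}[{\cite[Theorem 3.3]{Gul08} with \cite[Proposition 4.4]{IU11}}] \label{th:zigzag}
The slopes of the zigzag paths of a consistent dimer model, counted with multiplicity,
are the primitive outward normal vectors
of the primitive side segments of its characteristic polygon.
\end{theorem}

\section{Periodic arrangements} \label{sc:arrangements}

Let $H$ and $\Delta$ be as in Theorem \ref{th:main}.
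Choose an $H$-invariant inner product on $N_\bR$
for which all sides of $\Delta$ have length at least $1$.
It identifies $N_\bR$ and $M_\bR$ with one oriented Euclidean plane $V$,
on which $H$ acts orthogonally.

Let $\Sigma \subset N$ be the set of vectors
from a corner of $\Delta$ to the next corner in the counterclockwise order.
These vectors have distinct directions, and
\begin{equation} \label{eq:sum}
 \sum_{e \in \Sigma} e = 0.
\end{equation}
Since reflections reverse the orientation of $\partial \Delta$,
the action of $H$ on the sides of $\Delta$ is given on $\Sigma$ by
$h * e \coloneqq \det(h) \, h e$.

\subsection{Sheets and levels}

\begin{definition}
Let $(\phi_e)_{e \in \Sigma}$ be a family of smooth $M$-periodic functions on $V$, and set
$f_e(x) \coloneqq (\pair{e}{x} + \phi_e(x))/|e|$.
The family is \emph{admissible} if the following hold for all $x \in V$:
\begin{enumerate}[({A}1)]
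\item $|\phi_e(x)| < \frac12$ for $e \in \Sigma$.
\item $\phi_{h * e}(h x) = \det(h) \, \phi_e(x)$ for $e \in \Sigma$ and $h \in H$.
\item $\pair{\nabla f_e(x) - \nabla f_{e'}(x)}{e} > 0$ for distinct $e, e' \in \Sigma$.
\end{enumerate}
\end{definition}

The zero family is admissible by the Cauchy--Schwarz inequality.
Conditions (A1) and (A3) persist under $C^1$-small perturbations, since $T$ is compact.

Fix an admissible family.
For $\ell = (e, k) \in \Sigma \times (\frac12 + \bZ)$,
the \emph{sheet} $\ell$ is the graph of $f_\ell \coloneqq f_e + k/|e|$ in $V \times \bR$,
and $e$ is its \emph{type}.
It is defined by the equation $\xi_e = k$, where
\[
 \xi_e(x, t) \coloneqq |e| \, (t - f_e(x)).
\]
Distinct sheets of the same type are disjoint.
We write $S(P)$ for the set of sheets through a point $P$.

The \emph{level} of a point $P = (x,t)$ lying on no sheet is the integer
\begin{equation} \label{eq:level}
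 \lambda(P) \coloneqq \sum_{e \in \Sigma} [\xi_e(P)]
 = \sum_{e \in \Sigma} \bigl( [\xi_e(P)] + \pair{e}{x} \bigr),
\end{equation}
where $[\,\cdot\,]$ denotes the nearest integer.
The level increases by one for each sheet crossed upwards.
For an arbitrary point $P$,
let $\lambda_-(P)$ and $\lambda_+(P)$ be the levels immediately below and above $P$, so that
\[
 |S(P)| = \lambda_+(P) - \lambda_-(P).
\]
We say that $P$ is \emph{critical} if $\lambda_-(P) < 0 < \lambda_+(P)$.
A vertical line contains at most one critical point.
By (A1), each term of the last sum in \eqref{eq:level} differs from $|e| \, t$ by less than $1$.
Hence all critical points lie in $V \times [-1, 1]$.
We also have $\lambda(0,0) = 0$, so that there is no critical point over the origin of $V$.

\begin{lemma} \label{lm:Rolle}
If two distinct sheets of types $e$ and $e'$ share two distinct points $(x, s)$ and $(y, t)$,
then $e$ and $e'$ lie strictly on opposite sides of the line $\bR(y - x)$.
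In particular, three distinct sheets have at most one common point.
\end{lemma}

\begin{proof}
We have $e \ne e'$ and $x \ne y$.
By Rolle's theorem,
the vector $w = \nabla f_e - \nabla f_{e'}$ is orthogonal to $y - x$
at some point between $x$ and $y$.
By (A3), it satisfies $\pair{w}{e} > 0 > \pair{w}{e'}$.
The last assertion holds since a line has only two sides.
\end{proof}

\subsection{Group actions}

An element $g = (m, h)$ of $\Htilde \coloneqq M \rtimes H$
acts on $V$ by $g x = h x + m$.
We let it act on $V \times \bR$ by $g(x, t) = (g x, \det(h) \, t)$.
Then (A2) gives
\begin{equation} \label{eq:action}
 \xi_{h * e}(g P) = \det(h) \, \xi_e(P) - \pair{h * e}{m}.
\end{equation}
Hence $g$ maps the sheet $(e, k)$ to the sheet $(h * e, \det(h) k - \pair{h*e}{m})$,
a rule which does not depend on the admissible family.
By \eqref{eq:sum}, we also have
\begin{equation} \label{eq:level_action}
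 \lambda(g P) = \det(h) \, \lambda(P),
\end{equation}
so that $\Htilde$ preserves the set of critical points.

A non-trivial element of $\Htilde$ with a fixed point
acts on $V$ as a \emph{rotation} or a \emph{reflection}, and we call it accordingly.
Its fixed locus in $V \times \bR$ is a vertical line in the first case,
and a line in $V \times \{0\}$ in the second case.

\begin{lemma} \label{lm:stabilizer}
Let $K \subset \Htilde$ be the stabilizer of a point $P = (x, t)$,
and $n$ be the number of elements $(m,h) \in K$ with $\det h = 1$.
\begin{enumerate}[(1)]
\item $K$ acts freely on $S(P)$.
\item $n$ divides $\lambda_-(P)$ and $\lambda_+(P)$.
In particular, $|S(P)| \ge 2n$ if $P$ is critical.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $m = x - hx$ for any $(m, h) \in K$.

(1) Suppose that a non-trivial $(m, h) \in K$ fixes a sheet $(e, k) \in S(P)$.
Then $h \ne 1$ and $h * e = e$,
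so that $h$ is a reflection exchanging the two ends of a side of $\Delta$,
and $e = p - hp$ for a corner $p \in N$.
Since $hm = -m$, Equation \eqref{eq:action} reads $k = -k - 2\pair{p}{m}$.
This contradicts $k \notin \bZ$.

(2) Assume $n \ge 2$,
and let $(m, h) \in K$ be the counterclockwise rotation by $2\pi/n$.
Let $Q$ be a point over $x$ lying on no sheet.
By \eqref{eq:action},
the numbers $b_e \coloneqq [\xi_e(Q)] + \pair{e}{x}$ satisfy $b_{he} = b_e$.
Take a corner $p$, and let $\Sigma' \subset \Sigma$ consist of the sides from $p$ to $hp$.
Then $\lambda(Q) = n \sum_{e \in \Sigma'} b_e$, and modulo $\bZ$ we have
\[
 \sum_{e \in \Sigma'} b_e \equiv \pair{hp - p}{x} = \pair{hp}{x - hx} = \pair{hp}{m} \equiv 0.
 \qedhere
\]
\end{proof}

\subsection{General position}

\begin{proposition} \label{pr:generic}
There is an admissible family for which every critical point lies on at most three sheets.
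\end{proposition}

\begin{proof}
Call a set of four sheets \emph{concurrent} if they have a common point in $V \times [-1,1]$.
This slab is compact modulo $M$,
and by (A1) only finitely many labels $(e,k)$ can give a sheet meeting a given compact set.
Hence there are finitely many concurrent sets modulo $M$,
and a sufficiently small perturbation of the family creates no new one.
Choose an admissible family minimizing their number.
Then a sufficiently small admissible perturbation destroys none of them either.

Suppose that $P = (x,t)$ is critical and that $S \coloneqq S(P)$ has at least four elements.
Let $K$ be the stabilizer of $P$.
It is also the stabilizer of $x$, since $P$ is the only critical point over $x$.
Choose $\ell_0 \in S$, say of type $e_0$, and put $S' \coloneqq S \setminus K \ell_0$.
Take a smooth $M$-periodic function $\beta$
which equals $1$ on $x + M$ and vanishes on the rest of the orbit $\Htilde x$.
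The functions
\[
 \psi_e(y) \coloneqq \sum_{h \in H, \ h * e_0 = e} \det(h) \, \beta(h^{-1} y)
\]
satisfy (A2), and only the image of $K$ in $H$ contributes to $\psi_e(x)$.
The sheets in $S$ have distinct types.
Hence $\psi_e(x) = 0$ if $e$ is the type of a sheet in $S'$,
and $\psi_{e_0}(x) = 1$ by Lemma \ref{lm:stabilizer}(1).

Replace $\phi_e$ by $\phi_e + \varepsilon \psi_e$ for a small $\varepsilon > 0$,
keeping the labels of the sheets.
The sheets in $S'$ still pass through $P$, whereas $\ell_0$ does not.
Any four sheets in $S$ still have a common point,
and any three have at most one by Lemma \ref{lm:Rolle}.
Thus all the sheets in $S$ have a unique common point $P'$, and $P' \ne P$.
By uniqueness, $K$ fixes $P'$.
In summary, the two points $P$ and $P'$ are fixed by $K$ and lie on every sheet in $S'$.
This is impossible:
\begin{itemize}
\item
If $K$ is trivial, then $|S'| \ge 3$, contrary to Lemma \ref{lm:Rolle}.
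\item
If $K$ contains a rotation, then $P$ and $P'$ are on the same vertical line.
Hence $K$ contains no reflection and $S'$ is empty.
This gives $|S| = |K|$, whereas $|S| \ge 2|K|$
by Lemma \ref{lm:stabilizer}(2) for the unperturbed family.
\item
Otherwise $K = \{1, g\}$ for a reflection $g = (m,h)$, and $P$ and $P'$ lie on its axis.
Take $\ell \in S'$, say of type $e$.
Then $g \ell \in S'$ has type $-he$, and differs from $\ell$ by Lemma \ref{lm:stabilizer}(1).
The vectors $e$ and $-he$ have the same component normal to the axis,
contrary to Lemma \ref{lm:Rolle}. \qedhere
\end{itemize}
\end{proof}

\section{Construction of symmetric dimer models} \label{sc:construction}

Fix a family as in Proposition \ref{pr:generic},
and let $\Theta \subset V$ be the projection of the set of critical points.
It is invariant under $\Htilde$ and misses the origin.
By Lemma \ref{lm:stabilizer}(2), it contains no center of a rotation.
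We show that $\Theta$ is a trivalent graph with one zigzag path for each sheet,
and then contract it to a dimer model.

\subsection{Local structure} \label{sc:local}

If $Q$ is sufficiently close to a point $P$, then
\begin{equation} \label{eq:local}
\begin{aligned}
 \lambda_-(Q) &= \lambda_-(P) + \#\{ \ell \in S(P) \mid \text{$\ell$ passes strictly below $Q$} \}, \\
 \lambda_+(Q) &= \lambda_+(P) - \#\{ \ell \in S(P) \mid \text{$\ell$ passes strictly above $Q$} \}.
\end{aligned}
\end{equation}
In particular, the conditions $\lambda_- \ge 0$ and $\lambda_+ \le 0$ are open.
Hence the critical points form a closed subset of $V \times [-1,1]$,
which projects homeomorphically onto the closed set $\Theta$.

For each sheet $\ell$, decompose
\[
 V = U_\ell \sqcup Z_\ell \sqcup L_\ell
\]
according as the point $(x, f_\ell(x))$ has $\lambda_- \ge 0$, is critical, or has $\lambda_+ \le 0$.
The sets $U_\ell$ and $L_\ell$ are open, and $\Theta = \bigcup_\ell Z_\ell$.

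By (A3), each $\nabla f_e(x)$ is the unique maximizer of $\pair{\cdot}{e}$
among the gradients $\nabla f_{e'}(x)$.
Therefore these gradients are distinct and no three of them are collinear,
so that the differences of three functions $f_\ell$ of distinct types are local coordinates on $V$.
Now let $P = (x,t)$ be critical.
There are three possibilities for $(\lambda_-(P), \lambda_+(P))$,
and \eqref{eq:local} gives the following descriptions near $x$.
\begin{itemize}
\item
$(-1, 1)$.
Here $S(P) = \{\ell, \ell'\}$,
and $\Theta = Z_\ell = Z_{\ell'}$ is the smooth arc $f_\ell = f_{\ell'}$.
Its two sides are $U_\ell = L_{\ell'}$ and $U_{\ell'} = L_\ell$.
\item
$(-2, 1)$.
Here $\Theta$ is the locus where the maximum of the three functions $f_\ell$, $\ell \in S(P)$,
is attained at least twice.
It consists of three arcs issuing from $x$.
The three sectors between them are the sets $U_\ell$, and $Z_\ell$ is the boundary of $U_\ell$.
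We call $x$ a \emph{black vertex}.
\item
$(-1, 2)$.
The same holds with the minimum in place of the maximum and $L_\ell$ in place of $U_\ell$.
We call $x$ a \emph{white vertex}.
\end{itemize}
By \eqref{eq:level_action},
an element $(m,h) \in \Htilde$ keeps the colors if $\det h = 1$ and reverses them if $\det h = -1$.

\subsection{Zigzag paths and faces}

\begin{lemma} \label{lm:graph}
For a sheet $\ell$ of type $e$,
the set $Z_\ell$ is the graph of a continuous function over the line $e^\perp$,
and one has $U_\ell = Z_\ell + \bR_{>0} \, e$ and $L_\ell = Z_\ell - \bR_{>0} \, e$.
\end{lemma}

\begin{proof}
Fix $x \in e^\perp$, and let $P_s$ be the point of $\ell$ over $x + se$.
The function $\xi_e(P_s)$ is constant in $s$.
For $e' \ne e$, the derivative of $\xi_{e'}(P_s)$ has a positive lower bound
by (A3) and periodicity.
It follows that $\lambda_\pm(P_s)$ are negative for $s \ll 0$ and positive for $s \gg 0$, and that
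\[
 \lambda_-(P_{s'}) \ge \lambda_+(P_s) - 1 \quad \text{for } s' > s.
\]
Thus the line $x + \bR e$ starts in $L_\ell$ and ends in $U_\ell$,
and it meets $Z_\ell$ because it is connected.
By the inequality, all points after a point of $Z_\ell$ belong to $U_\ell$,
so that it meets $Z_\ell$ only once.
The resulting function on $e^\perp$ is continuous since $U_\ell$ and $L_\ell$ are open.
\end{proof}

Orient $Z_\ell$ so that $U_\ell$ is on its left.
For distinct $x, y \in Z_\ell$, this means that
\begin{equation} \label{eq:order}
 \text{$x$ precedes $y$} \iff \text{$e$ points to the left of $y - x$}.
\end{equation}
By Section \ref{sc:local},
the curve $Z_\ell$ turns left at black vertices and right at white vertices,
and each arc of $\Theta$ is traversed once in each direction by these curves.
In other words, the curves $Z_\ell$ are precisely the zigzag paths of $\Theta$.

A \emph{cluster} is a connected component
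of the union of the vertices of one color and the edges joining two such vertices.

\begin{lemma} \label{lm:cluster}
\leavevmode
\begin{enumerate}[(1)]
\item
$\Theta$ is a connected trivalent graph, whose faces are bounded and simply connected.
\item
Each cluster is a finite tree with trivial stabilizer in $\Htilde$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\ell = (e,k)$, we have $|f_\ell| \le 1$ on $Z_\ell$,
so that $Z_\ell$ lies in the strip $|\pair{e}{x} + k| \le |e| + \frac12$.
Together with Lemma \ref{lm:graph}, this has two consequences:
\begin{enumerate}[(a)]
\item
$Z_\ell$ and $Z_{\ell'}$ meet if their types are linearly independent.
\item
A subset of $V$ is bounded if, for every $\ell$, it is contained in $U_\ell$ or disjoint from $U_\ell$.
The same is true with $L_\ell$ in place of $U_\ell$.
\end{enumerate}

(1) Since $\Sigma$ spans $V$, the set $\Theta$ is connected by (a).
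Two curves as in (a) can part only at a vertex,
so that each of the periodic curves $Z_\ell$ is cut into compact edges by vertices.
A face meets no $Z_\ell$, and hence is bounded by (b).
It is simply connected since $\Theta$ is connected and unbounded.

(2) Let $C$ be a black cluster; for a white one, replace $U_\ell$ by $L_\ell$.
Near a point of $Z_\ell$ other than a white vertex, the set $U_\ell$ does not meet $\Theta$.
Hence $C \cap U_\ell$ is open and closed in $C$,
so that $C$ is contained in $U_\ell$ or disjoint from it.
Thus $C$ is finite by (b).

An edge of $C$ lies on two curves $Z_\ell$ and $Z_{\ell'}$,
and has $U_\ell$ on one side and $U_{\ell'}$ on the other.
These two sets do not contain the edge, and hence are disjoint from $C$.
Both are connected and unbounded,
so that the edge lies on no cycle of $C$ by the Jordan curve theorem.
Thus $C$ is a tree.

If $(m,h) \in \Htilde$ preserves $C$,
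then $\det h = 1$ since the color is kept,
and $(m,h)$ fixes a point of the finite tree $C$.
As $\Theta$ contains no center of a rotation, $(m,h)$ is trivial.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

By Lemma \ref{lm:cluster}(2),
the clusters descend to disjoint trees in $T$, which are permuted freely by $H$.
Surround them by small disjoint disks which are permuted by $H$ and miss the origin.
In one disk from each orbit, contract the tree to a single node of the same color,
and transport the result to the other disks by $H$.
This turns $\Theta/M$ into a bipartite graph $G$ on $T$ which is symmetric under $H$.

A tree with $j$ vertices becomes a node of valence $j + 2 \ge 3$.
By Lemma \ref{lm:cluster}(1),
a face of $\Theta$ is simply connected and is preserved by no non-zero translation,
so that the faces of $\Theta/M$, and hence of $G$, are simply connected.
Thus $G$ is a dimer model without divalent nodes.
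The face containing the origin is fixed by $H$.

Contracting an edge whose ends have the same color
changes zigzag paths only by deleting that edge from them.
Hence the zigzag paths of $G$ on the universal cover are given by the curves $Z_\ell$.
By Lemma \ref{lm:graph}, none of them is closed or passes through an edge twice.
If two of them share two edges, choose points $x, y \in \Theta$ in the interiors of these edges.
Both sheets contain the critical points over $x$ and $y$,
so that the two paths visit $x$ and $y$ in opposite orders
by Lemma \ref{lm:Rolle} and \eqref{eq:order}.
Therefore $G$ is consistent.

Finally, suppose that the side $e$ consists of $d$ primitive side segments,
so that $\pair{e}{M} = d \bZ$.
The translation by $m \in M$ sends the sheet $(e, k)$ to $(e, k - \pair{e}{m})$.
Hence the sheets of type $e$ form $d$ orbits under $M$, with stabilizer $M \cap e^\perp$.
They give $d$ zigzag paths on $T$.
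By \eqref{eq:order}, the slope of each is the generator of $M \cap e^\perp$ having $e$ on its left,
which is the primitive outward normal vector of the side.
A lattice polygon is determined up to translation by these vectors and their multiplicities.
By Theorem \ref{th:zigzag}, the characteristic polygon of $G$ is $\Delta$. \qed

\begin{remark} \label{rm:reference}
The ambiguity by translation can be removed:
for any lattice point $p \in \Delta$,
there is a reference matching for which the characteristic polygon is exactly $\Delta - p$.
This amounts to the well-known fact
that each lattice point of a characteristic polygon is a height change,
whose proof we recall.
Such a point is represented by a convex combination $\omega$ of perfect matchings
of the form $\omega = D_0 + c + \partial \sigma$,
where $c$ is an integral 1-cycle and $\sigma$ is a real 2-chain.
Round down the coefficients of $\sigma$,
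and put $D \coloneqq D_0 + c + \partial \lfloor \sigma \rfloor$.
The coefficients of $D$ are integers differing from those of $\omega$ by less than $1$,
and hence are non-negative.
Since $\partial D = \partial D_0$, the chain $D$ is a perfect matching,
and it has the required height change.

In particular, we obtain $\Delta$ itself if $0 \in \Delta$.
If $0 \notin \Delta$, then $H$ fixes the non-zero barycenter of $\Delta$,
so that it is trivial or generated by one reflection $h$.
In the latter case, the segment $\frac12 (1 + h) \Delta \subset \Delta$
has distinct ends in $\frac12 N^H$, and hence contains a point of $N^H$.
Thus we can always take $p$ to be fixed by $H$.
Together with the fixed face,
this shows that $G$ satisfies both standing assumptions of \cite[Section 3]{INU}.
\end{remark}

\begin{example}
Let $\Delta$ be the square with corners $(\pm 1, 0)$ and $(0, \pm 1)$,
and $H$ be its symmetry group of order $8$.
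Then $\Sigma = \{ (\pm 1, \pm 1) \}$.
For the zero family, the critical points lie at height $0$
over the lines $x_1 \pm x_2 \in \frac12 + \bZ$,
and four sheets meet over $(\frac12, 0)$ and over $(0, \frac12)$.
For a small $\varepsilon > 0$, the admissible family
\[
 \phi_{(a,b)}(x) = \varepsilon a b \, (\cos 2 \pi x_2 - \cos 2 \pi x_1)
\]
opens each of these two crossings into a quadrilateral, as in Figure \ref{fg:square}.
No contraction is needed, and $G$ is the square-octagon dimer model.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
 \draw[gray] (-1,-1) rectangle (3,3);
 \draw[thick] (-1,3) -- (3,-1);
 \draw[thick] (1,-1) -- (3,1);
 \draw[thick] (-1,1) -- (1,3);
 \node at (0,0) {$\times$};
 \begin{scope}[xshift=6.5cm]
  \draw[gray] (-1,-1) rectangle (3,3);
  \draw[thick] (1.55,-0.45) rectangle (2.45,0.45);
  \draw[thick] (-0.45,1.55) rectangle (0.45,2.45);
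  \draw[thick] (-1,3) -- (-0.45,2.45);
  \draw[thick] (0.45,1.55) -- (1.55,0.45);
  \draw[thick] (2.45,-0.45) -- (3,-1);
  \draw[thick] (1,-1) -- (1.55,-0.45);
  \draw[thick] (2.45,0.45) -- (3,1);
  \draw[thick] (-1,1) -- (-0.45,1.55);
  \draw[thick] (0.45,2.45) -- (1,3);
  \foreach \x/\y in {1.55/-0.45, 2.45/0.45, 0.45/1.55, -0.45/2.45}
   \draw[fill=black] (\x,\y) circle (1.1mm);
  \foreach \x/\y in {1.55/0.45, 2.45/-0.45, 0.45/2.45, -0.45/1.55}
   \draw[fill=white] (\x,\y) circle (1.1mm);
  \node at (0,0) {$\times$};
 \end{scope}
\end{tikzpicture}
\caption{The projection of the critical points to $T$ before and after the perturbation.
The cross marks the origin.}
\label{fg:square}
\end{figure}

\end{document}
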